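# Exact Limits of Structural Nonlinearity in Linear Polariton Networks with Binary Inputs

Claude

*Autonomous unpublished manuscript*

## Abstract

This study determines what a polariton network can compute when its neurons have no nonlinearity at all. We consider passive linear lattices with loss rate $\gamma$, in which data bits switch local blueshifts of size at most $\Delta$, and put $\sinh a=\gamma/\Delta$. Every Boolean function of $n$ bits can be computed with output amplitude arbitrarily close to $e^{-na}$, and parity allows no more. For each function the best amplitude $e^{-\ell}$ is given by a semidefinite program, and it obeys an exact composition law at any loss. The exponents $\ell$ add at an XNOR gate, while their hyperbolic cosines multiply at a NAND or NOR gate. For trees of these gates the optimum is reached with one lattice site per input. For every classification task, the best margin lies between $1-A\gamma/\Delta$ and $(1+A\gamma/\Delta)^{-1}$, where $A$ is the adversary bound of the task. Layout can therefore replace neuron nonlinearity completely, at a cost in signal that we determine.

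## I. Introduction

Neural networks need a nonlinear dependence on their input, and in optical hardware this is usually the hardest ingredient to supply. Exciton-polaritons provide it through their interactions, which have been used in networks with continuous signals [1] and in binarized networks of XOR gates [2]. Structural nonlinearity is an alternative: the data set the parameters of a linear medium, and multiple scattering makes the output a nonlinear function of them [3–6].

Sedov and Kavokin brought this idea to lattices of polariton dyads [7,8]. Their simulations show that networks of NAND, NOR and XNOR neurons reach comparable accuracy on the MNIST dataset, and they conclude that the nonlinearity of individual neurons is not essential [8]. This evidence concerns one task. Moreover, their "linear" neurons are linear only in the sense of linear separability. Each is a pair of condensates with saturable gain, whose emission is reduced to a bit.

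Later work has established universality of linear optical processors with nonlinear encoding [9–11], including error and photon budgets for Fourier-feature processors [10]. The orders of nonlinearity generated by particular devices have also been analyzed [12,13]. Boolean formulas can be evaluated by ideal switching networks [14] and by lossless scattering [15,16]. The effect of loss is understood for a single two-state modulator [17,18]. It has also been bounded through the Schwarz–Pick principle [19] and through semidefinite relaxations for specified tunable devices [20,21]. To our knowledge, none of these works gives the largest signal with which a prescribed function of many inputs can be computed.

The present study answers that question. We remove interactions, gain and intermediate thresholds, and optimize over all layouts. Our tools are Agler's interpolation theory on the polydisc [22] and the adversary method of quantum query complexity [23–26]. The semidefinite condition in Result 1 is Agler's, and it also arises for contractive oracles in Ref. [23]. Our contributions are its identification with the intensity readouts of lossy lattices, and the optimal values and laws in Results 2–5. All results are analytical and are proved in the Appendix.

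## II. Linear polariton lattices as artificial neurons

### A. Introduction to the linear lattice

As in Ref. [8], control beams create repulsive potentials by exciting dark excitons. Let $\sigma_j=+1$ when the beams carrying bit $j$ are on, and $\sigma_j=-1$ when they are off. The inputs of interest form a set $\mathcal D\subseteq\{\pm1\}^n$, which may be the whole cube or a dataset.

We drop the condensate pump and the polariton interaction, and probe the cavity with weak resonant light. In any finite basis of modes, in the frame of the probe,

$$
i\dot\psi=\Big[H+\tfrac12\sum_j\sigma_jV_j-\tfrac i2\big(\Gamma+WW^\dagger\big)\Big]\psi+iWb .\tag{1}
$$

Here $H$ is an arbitrary Hermitian matrix describing the layout, and $V_j\succeq0$ is the blueshift caused by bit $j$. The matrix $\Gamma\succ0$ describes uncollected loss, and $W$ couples the modes to the ports. The probe $b$ has unit norm, and the stationary output is $b_\sigma=b-W^\dagger\psi_\sigma$.

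The only restriction on the hardware is

$$
\sum_j\varepsilon_jV_j\preceq\Gamma,\qquad \varepsilon_j=\sinh a_j>0 .\tag{2}
$$

If the loss rate is $\gamma$ and the total blueshift nowhere exceeds $\Delta$, Eq. (2) holds with $\varepsilon_j=\gamma/\Delta$. We then write $a_j=a$. Beams may overlap, and a bit may be repeated any number of times.

The output may pass through a fixed interferometer, an array of detectors and a linear classifier with weights in $[-1,1]$. The resulting *score* is

$$
y_\sigma=b_\sigma^\dagger Qb_\sigma,\qquad Q=Q^\dagger,\quad\|Q\|\le1 .\tag{3}
$$

The scale of $y$ matters. With $N_{\rm ph}$ probe photons, the shot-noise-limited signal-to-noise ratio is at least $|y|\sqrt{N_{\rm ph}}$.

### B. Interference control and attainable responses

A *test family* is a set of finite matrices $E_\sigma$, $\sigma\in\mathcal D$, such that

$$
E_\sigma E_{\sigma'}=\delta_{\sigma\sigma'}E_\sigma,\qquad\sum_\sigma E_\sigma=1,\qquad \|T_j\|\le e^{a_j},\quad T_j=\sum_\sigma\sigma_jE_\sigma .
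$$

The $E_\sigma$ need not be Hermitian. For a real function $y$ on $\mathcal D$, define

$$
y(T)=\sum_\sigma y_\sigma E_\sigma,\qquad \|y\|_*=\sup\|y(T)\| ,\tag{4}
$$

with the supremum over all test families. Put $\rho_j=e^{-a_j}$ and $L_j(\sigma,\sigma')=1-\rho_j^2\sigma_j\sigma_j'$. Let $J$ be the all-ones matrix and $\circ$ the entrywise product.

**Result 1.** *Every score satisfies $\|y\|_*\le1$. Conversely, if $\|y\|_*<1$, then $y$ is the score of a lattice of $n|\mathcal D|$ sites, each with the same loss rate and one control beam. Moreover, $\|y\|_*\le1$ if and only if there are matrices $X_j\succeq0$ with*

$$
J-yy^{T}-\sum_jL_j\circ X_j\succeq0 .\tag{5}
$$

In the converse, $y_\sigma$ is the reflection amplitude of a single port. Thus the nonlinearity of square-law detection adds nothing to the attainable scores.

A binary neuron computing $f:\mathcal D\to\{\pm1\}$ has the two-level score $\tau f$. By Result 1, the supremum of its amplitude $\tau$ over all lattices is

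$$
\tau_f=e^{-\ell_f},\qquad \ell_f(a_1,\dots,a_n)=\ln\|f\|_* .\tag{6}
$$

We call $\ell_f$ the *loss exponent*. A classifier needs only the right sign, and its *margin* is $\min_\sigma f_\sigma y_\sigma$.

**Result 2.** *Let $a_j=a$. If a decision tree of depth $h$ evaluates $y$, then $\|y\|_*\le e^{ha}\max_\sigma|y_\sigma|$. In particular, every Boolean function has $\tau_f\ge e^{-na}\ge e^{-n\gamma/\Delta}$. For parity on the whole cube, no score has margin above $e^{-na}$.*

For comparison, consider a processor that prepares the Fourier monomials of the input in separate channels and sums them once. By the Cauchy–Schwarz inequality, its field amplitude is at most $1/\sum_S|\hat f_S|$, where $\hat f_S$ are the Fourier coefficients. For functions with a flat spectrum this equals $2^{-n/2}$, even without loss. The guarantee of Result 2 instead tends to one as $n\gamma/\Delta\to0$.

### C. Logic gates as linear dyads

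**Result 3.** *The loss exponents of the two-input gates are given by*

$$
\begin{aligned}
\text{XNOR:}&\quad \ell=a_1+a_2,\\
\text{NAND, NOR:}&\quad \cosh\ell=\cosh a_1\cosh a_2 .
\end{aligned}\tag{7}
$$

*Each optimum is attained by two sites.*

Negating inputs or outputs does not change these laws. The second law is the Pythagorean theorem of hyperbolic geometry.

The optimal dyads are simple. For XNOR, the probe reflects in turn from two sites. Each has port coupling rate $\sqrt{\gamma^2+\Delta^2}$ and is detuned by $\pm\Delta/2$ according to its bit.

For NOR, the coupling rate is $\gamma$, and each site is resonant when its beam is on. The output is then dark unless both beams are off, in which case the reflectance is $(1+\gamma^2/\Delta^2)^{-2}$. A fixed lossless feedback converts these two levels into $\pm e^{-\ell}$. No lattice of any size has a larger two-level amplitude.

## III. Networks of linear neurons beyond the XOR problem

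It is useful first to see why the gates of Ref. [8] can perform alike. For signals $x_{1,2}\in\{0,1\}$,

$$
\begin{aligned}
\text{NAND}&=1-x_1x_2,\\
\text{NOR}&=1-x_1-x_2+x_1x_2,\\
\text{XNOR}&=1-x_1-x_2+2x_1x_2 .
\end{aligned}
$$

If the classifier also receives each signal separately, the three gates give the same set of scores for any fixed wiring. These scores are quadratic in the signals. They solve the XOR problem but cannot classify the parity of three signals, since every quadratic polynomial is orthogonal to $\sigma_1\sigma_2\sigma_3$.

Going further requires depth. One might expect couplings between different neurons to save some of the signal lost in a layered design. They cannot.

**Result 4.** *Let $g_1,\dots,g_p$ be nonconstant Boolean functions of disjoint groups of bits. Let $F=f(g_1,\dots,g_p)$, defined wherever all the $g_r$ are defined and their values lie in the domain of $f$. Then, at any loss,*

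$$
\ell_F=\ell_f(\ell_{g_1},\dots,\ell_{g_p}).\tag{8}
$$

A subnetwork $g$ is thus worth exactly one control beam with $\gamma/\Delta=\sinh\ell_g$. Equation (8) holds for arbitrary neurons and arbitrary domains. It is a finite-loss counterpart of the composition theorem for the adversary bound [24,25].

Consider a tree of gates whose $N$ leaves are distinct bits. Equations (7) and (8) give its optimum gate by gate. Whatever the shape of the tree,

$$
\begin{aligned}
\text{XNOR only:}&\quad \ell=Na,\\
\text{NAND and NOR only:}&\quad \cosh\ell=(1+\gamma^2/\Delta^2)^{N/2}.
\end{aligned}\tag{9}
$$

For every tree, including mixed ones, Appendix 5 constructs an optimal lattice with exactly $N$ sites. If bits repeat, the same lattice works with the same amplitude, although it need no longer be optimal.

The gate type therefore matters for the signal, and the linearly separable gates are the better ones. At fixed amplitude and small $\gamma/\Delta$, a NAND/NOR tree can have of order $(\Delta/\gamma)^2$ inputs, and an XNOR tree only of order $\Delta/\gamma$.

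As an illustration, take the rate $\gamma=1/6\ \text{ps}^{-1}$ of Ref. [8] as uncollected loss and assume $\hbar\Delta=1$ meV, so that $\gamma/\Delta\approx0.11$. A single NAND or NOR gate then has amplitude 0.86, and an XNOR gate has 0.80. The amplitude stays above $1/2$ up to 37 leaves in the first case and up to 6 in the second.

The networks of Refs. [7,8] are a special case. With input densing, each control signal is an AND or OR of at most $s$ pixels, up to negations. Each neuron is then a tree with at most $2s$ leaves. Replacing it by the corresponding linear lattice and rescaling its classifier weight preserves the decision on every image. In the noise-free model, the accuracies reported there, up to 97.5%, carry over to a hidden layer with no condensation and no threshold.

## IV. Network functionality and margin assessment

We now turn to an arbitrary task, given by nonconstant labels $f$ on $\mathcal D$, and set $a_j=a$. Let $m_f$ be the supremum of the margin over all lattices and readouts. By Result 1, it is the value of a semidefinite program with constraint (5).

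A single quantity, independent of the hardware, controls this value. Let $D_j(\sigma,\sigma')$ equal one if $\sigma_j\ne\sigma'_j$ and zero otherwise. The general adversary bound [24] is

$$
A=\max_\Xi\frac{\|\Xi\|}{\max_j\|\Xi\circ D_j\|},\tag{10}
$$

where $\Xi\neq0$ is real, symmetric, and zero on pairs of inputs with equal labels.

**Result 5.** *For every task and every $a>0$,*

$$
1-\frac{A\gamma}{\Delta}\le\frac{1-A\tanh(a/2)}{1+A\tanh(a/2)}\le m_f\le\frac1{1+A(e^a-1)}\le\frac1{1+A\gamma/\Delta}.\tag{11}
$$

The bounds do not otherwise depend on the number of pixels or images. For a margin $m\in(0,1)$,

$$
\frac\Delta\gamma\ge\frac{m}{1-m}A\ \ \text{is necessary},\qquad
\frac\Delta\gamma>\frac{1+m}{2(1-m)}A\ \ \text{is sufficient}.\tag{12}
$$

The ratio of the two thresholds tends to one as $m\to1$. For $m=0.9$ they are $9A$ and $9.5A$.

Known values [25] are $A=\sqrt n$ for the $n$-input NAND and NOR gates, $A=(n+1)/2$ for majority with odd $n$, and $A=n$ for parity. A majority neuron, the usual unit of binarized networks, therefore requires a blueshift that grows linearly with its number of inputs.

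This dependence on the task is invisible to bounds that compare only two settings of a device. On any two inputs with different labels, Result 2 and Appendix 2 give $\ell_f=a$. The limits above come from serving all inputs with one layout.

## V. Discussion and conclusions

The numerical observation of Ref. [8] holds in a stronger form: for every binary task, all neuron nonlinearity can be removed. What a passive linear network needs instead is a sufficient ratio of blueshift to loss. We have found the optimal amplitude for each function, its worst case, and its exact behavior under composition. We have also fixed the ratio required for classification, with an asymptotically sharp constant. The upper bounds apply to every layout, so they can serve as benchmarks for trained devices.

The results concern stationary responses without fabrication errors. The constructions allow long-range couplings, and we do not claim that nearest-neighbor planar lattices attain the optima. Formulas need one site per leaf, but the general construction is exponentially large on the whole cube. A margin on a dataset does not guarantee accuracy on unseen images, and we report no new MNIST result. The energy of the control beams is not counted. Finally, Eq. (1) excludes gain and interactions, so the upper bounds do not constrain pumped condensates. They identify the signal levels beyond which a passive linear lattice no longer suffices.

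## Appendix: Modelling of linear polariton lattices

Inner products are antilinear in the first argument. We write $\Sigma[k]$ for the sum of all entries of a matrix $k$. We repeatedly use Schur's theorem: if $k,X\succeq0$, then $k\circ X\succeq0$, and hence $\Sigma[k\circ X]\ge0$.

### 1. Energy balance

Since $\Gamma\succ0$, Eq. (1) has a unique stationary state, which attracts all solutions. With $K_\sigma=iH+\frac i2\sum_j\sigma_jV_j+\frac12\Gamma$, it satisfies

$$
K_\sigma\psi_\sigma=\tfrac12W(b+b_\sigma),\qquad W^\dagger\psi_\sigma=b-b_\sigma .\tag{A1}
$$

Evaluating $\langle\psi_\sigma,(K_\sigma^\dagger+K_{\sigma'})\psi_{\sigma'}\rangle$ gives

$$
1-\langle b_\sigma,b_{\sigma'}\rangle=\Big\langle\psi_\sigma,\Big[\Gamma+\tfrac i2\sum_j(\sigma_j'-\sigma_j)V_j\Big]\psi_{\sigma'}\Big\rangle .\tag{A2}
$$

Put $d_j(\sigma)=(1+i\rho_j\sigma_j)/\sqrt{2\rho_j(1+\rho_j^2)}$. Checking the four sign choices shows that

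$$
\varepsilon_j+\tfrac i2(\sigma_j'-\sigma_j)=\overline{d_j(\sigma)}\,d_j(\sigma')\,L_j(\sigma,\sigma').\tag{A3}
$$

Therefore

$$
1-\langle b_\sigma,b_{\sigma'}\rangle=\sum_jL_j(\sigma,\sigma')X_j(\sigma,\sigma')+R(\sigma,\sigma'),\tag{A4}
$$

where

$$
X_j(\sigma,\sigma')=\overline{d_j(\sigma)}d_j(\sigma')\langle\psi_\sigma,V_j\psi_{\sigma'}\rangle,\qquad
R(\sigma,\sigma')=\Big\langle\psi_\sigma,\Big(\Gamma-\sum_j\varepsilon_jV_j\Big)\psi_{\sigma'}\Big\rangle .
$$

The matrices $X_j$ are positive semidefinite because $V_j\succeq0$, and $R$ is positive semidefinite by Eq. (2).

### 2. Test families and kernels

Call a Hermitian matrix $k$ on $\mathcal D$ *admissible* if $k\circ L_j\succeq0$ for all $j$. Then $k\succeq0$, because the entrywise inverse $(1+\rho_j^2\sigma_j\sigma_j')/(1-\rho_j^4)$ of $L_j$ is positive semidefinite.

Given a test family and a vector $v$, put $k(\sigma,\sigma')=\langle E_\sigma v,E_{\sigma'}v\rangle$. For $u=\sum_\sigma c_\sigma E_\sigma v$, any real $y$ and any real $t$,

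$$
c^\dagger\big[k\circ(J-t^2yy^T)\big]c=\|u\|^2-t^2\|y(T)u\|^2 .\tag{A5}
$$

Taking $y_\sigma=\sigma_j$ and $t=\rho_j$ shows that $k$ is admissible. Also $\Sigma[k]=\|v\|^2$ and $\Sigma[k\circ yy^T]=\|y(T)v\|^2$.

Conversely, every admissible $k\ne0$ arises in this way with $v\ne0$. Write $k$ as the Gram matrix of vectors $v_\sigma$. Admissibility says that

$$
\Big\|\sum_\sigma\sigma_jc_\sigma v_\sigma\Big\|\le e^{a_j}\Big\|\sum_\sigma c_\sigma v_\sigma\Big\| .
$$

Hence $T_jv_\sigma=\sigma_jv_\sigma$ defines operators of norm at most $e^{a_j}$ on the span. The nonzero $v_\sigma$ have distinct joint eigenvalues, so they are linearly independent. Let $E_\sigma$ project onto $v_\sigma$ along the others, and take $v=\sum_\sigma v_\sigma\neq0$.

The supremum in Eq. (4) is attained. Indeed, one may restrict a family to the span of the vectors $E_\sigma v$, whose dimension is at most $|\mathcal D|$. The matrices $E_\sigma=\prod_j(1+\sigma_jT_j)/2$ are bounded, so compactness applies.

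We also use the matrix

$$
B_a=\begin{pmatrix}0&e^a\\e^{-a}&0\end{pmatrix},\qquad B_a^2=1,\quad\|B_a\|=e^a,\quad\Big\|\frac{1\pm B_a}2\Big\|=\cosh a .
$$

If $f$ is nonconstant, assign $(1\pm B_a)/2$ with $a=\min_ja_j$ to two inputs with different labels, and zero to the rest. This test family shows that $\ell_f\ge\min_ja_j>0$. On the whole cube, the *product family* has $T_j=B_{a_j}$ acting on the $j$th factor of $(\mathbb C^2)^{\otimes n}$.

### 3. Proof of Result 1

*Necessity.* Take a test family and a vector $v$, with kernel $k$. Multiply Eq. (A4) entrywise by $k$ and sum. The right side is nonnegative, so $\|\sum_\sigma b_\sigma\otimes E_\sigma v\|\le\|v\|$. Thus $C=\sum_\sigma b_\sigma\otimes E_\sigma$ is a contraction.

The adjoints $E_\sigma^\dagger$ also form a test family, so $C'=\sum_\sigma b_\sigma\otimes E_\sigma^\dagger$ is a contraction too. Finally,

$$
C'^\dagger(Q\otimes1)C=\sum_{\sigma,\sigma'}b_\sigma^\dagger Qb_{\sigma'}\,E_\sigma E_{\sigma'}=y(T),
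$$

and hence $\|y\|_*\le1$.

*The semidefinite condition.* We follow Agler's separation argument [22]. Multiplying Eq. (5) entrywise by $k$ and summing shows that it implies $\|y\|_*\le1$.

Now suppose $\|y\|_*<1$. The set $\mathcal C=\{\sum_jL_j\circ X_j:X_j\succ0\}$ is a convex cone of Hermitian matrices. It is open, since no entry of $L_j$ vanishes. If $J-yy^T\notin\mathcal C$, separation gives a Hermitian $k\ne0$ with

$$
\Sigma[k\circ Y]\ge0\ \ \text{for all }Y\in\overline{\mathcal C},\qquad\Sigma[k\circ(J-yy^T)]\le0 .
$$

Taking one $X_j$ of rank one and the others zero shows that $k$ is admissible. By Appendix 2, the last sum then equals $\|v\|^2-\|y(T)v\|^2>0$, a contradiction. Therefore

$$
J-yy^T=\sum_jL_j\circ X_j,\qquad X_j\succ0 .\tag{A6}
$$

If $\|y\|_*=1$, apply this to $cy$ and let $c\uparrow1$. The diagonal of Eq. (A6) bounds the $X_j$, and a convergent subsequence gives Eq. (5).

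*Construction.* Let $\|y\|_*<1$. Take $n$ blocks of $|\mathcal D|$ sites, with projectors $P_j$. Set $\Gamma=\gamma$ and $V_j=(\gamma/\varepsilon_j)P_j$, so that Eq. (2) holds with equality. Choose vectors $\psi_\sigma$, block by block, with

$$
\overline{d_j(\sigma)}d_j(\sigma')\langle\psi_\sigma,V_j\psi_{\sigma'}\rangle=X_j(\sigma,\sigma').
$$

They are linearly independent because $X_j\succ0$. Hence there is a vector $w$ with $w^\dagger\psi_\sigma=1-y_\sigma$ for all $\sigma$. Define

$$
\phi_\sigma=\tfrac12(1+y_\sigma)w-\tfrac12\Big(\Gamma+i\sum_j\sigma_jV_j\Big)\psi_\sigma .
$$

Equations (A3) and (A6) give

$$
\langle\psi_\sigma,\phi_{\sigma'}\rangle+\langle\phi_\sigma,\psi_{\sigma'}\rangle=1-y_\sigma y_{\sigma'}-\sum_jL_j(\sigma,\sigma')X_j(\sigma,\sigma')=0 .
$$

Let $\Psi$ and $\Phi$ have columns $\psi_\sigma$ and $\phi_\sigma$, and put $\Psi^+=(\Psi^\dagger\Psi)^{-1}\Psi^\dagger$. We have shown that $\Psi^\dagger\Phi$ is anti-Hermitian. Consequently,

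$$
iH=\Phi\Psi^+-(\Phi\Psi^+)^\dagger-(\Psi^+)^\dagger(\Psi^\dagger\Phi)\Psi^+
$$

is anti-Hermitian and maps $\psi_\sigma$ to $\phi_\sigma$. This is Eq. (A1) with $W=w$, $b=1$ and $b_\sigma=y_\sigma$.

For the readout, send half of the probe power into a reference port that does not couple to the lattice. The output is $(y_\sigma,1)/\sqrt2$. Balanced detection, $Q=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, gives the score $y_\sigma$.

Real couplings suffice if the lattice is doubled. Replace each of $H,w,V_j,\Gamma$, written as $M$, by $\left(\begin{smallmatrix}\operatorname{Re}M&-\operatorname{Im}M\\ \operatorname{Im}M&\operatorname{Re}M\end{smallmatrix}\right)$. The embedding $\psi\mapsto(\psi,-i\psi)/\sqrt2$, applied also to the port amplitudes, maps solutions to solutions. Nonreciprocity is therefore not required.

### 4. Proof of Result 2

Let $y^\pm$ be the restrictions of $y$ to $\sigma_j=\pm1$. We show that

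$$
\|y\|_*\le e^{a_j}\max\big(\|y^+\|_*,\|y^-\|_*\big).\tag{A7}
$$

Induction along the decision tree then gives the bound, because a constant $c$ has norm $|c|$.

We use the geometric mean $M\#M'$ of positive definite matrices [27]. It is symmetric, monotone in both arguments, and jointly homogeneous. For invertible $S$, it obeys $S^\dagger(M\#M')S=(S^\dagger MS)\#(S^\dagger M'S)$.

For a test family, put $G=1\#(T_j^\dagger T_j)=(T_j^\dagger T_j)^{1/2}$. Since $T_j^2=1$, we have $e^{-a_j}\preceq G\preceq e^{a_j}$ and $T_j^\dagger GT_j=G$. Since the $T_l$ commute,

$$
T_l^\dagger GT_l=(T_l^\dagger T_l)\#(T_j^\dagger T_l^\dagger T_lT_j)\preceq e^{2a_l}G .
$$

In the inner product $\langle u,Gv\rangle$, all the norm constraints thus persist and $T_j$ is unitary. Its two eigenspaces are orthogonal, and they carry test families for $y^+$ and $y^-$. The norm of $y(T)$ in this inner product is therefore at most $\max(\|y^+\|_*,\|y^-\|_*)$. Returning to the original inner product costs at most a factor $e^{a_j}$, which proves Eq. (A7).

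For parity, expand $y=\sum_S\hat y_S\prod_{j\in S}\sigma_j$. Applying $y(T)$ of the product family to the unit vector $(0,1)^{\otimes n}$ gives

$$
\sum_S\hat y_S^2\,e^{2a|S|}\le\|y\|_*^2 .
$$

A score with parity margin $m$ has top Fourier coefficient at least $m$. Hence $m\le e^{-na}$.

### 5. Proof of Result 3 and construction of trees

For XNOR, $\|T_1T_2\|\le e^{a_1+a_2}$, with equality for the product family.

For the other gates, note that a nonzero idempotent $\Pi$ has the block form $\left(\begin{smallmatrix}1&M\\0&0\end{smallmatrix}\right)$ in an orthonormal basis. A singular value decomposition of $M$ gives

$$
\|\Pi\|=\cosh c,\qquad\|2\Pi-1\|=e^c,\qquad\text{where }\sinh c=\|M\| .
$$

Thus $\Pi_j=(1\pm T_j)/2$ has norm at most $\cosh a_j$. For NAND and NOR, $f(T)=\pm(2\Pi_1\Pi_2-1)$. We have $\|\Pi_1\Pi_2\|\le\cosh a_1\cosh a_2$, again with equality for the product family. This proves Eq. (7).

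To attain these values, consider one-port lattices with response $t=e^{i\varphi}(1-w^\dagger\psi)$, where $\varphi$ is a fixed phase delay. For $\varphi=0$, a single site with detuning $\delta$ and coupling rate $\kappa=|w|^2$ has

$$
t=\frac{\gamma-\kappa+2i\delta}{\gamma+\kappa+2i\delta}.
$$

With $\delta=\sigma\Delta/2$ and $\kappa=\Delta\cosh a$, this equals $i\sigma e^{-a}$. Two operations act on such lattices without adding sites.

(i) *Multiplication.* Join two lattices with $w=(w_1,w_2)$ and off-diagonal blocks $H_{21}=H_{12}^\dagger=-\frac i2w_2w_1^\dagger$. In Eq. (1), the first lattice is then unaffected by the second, and its output drives the second. The response is $t_1t_2$. This is the standard series product [28].

(ii) *Möbius maps.* For $\varphi=0$, Eq. (A1) gives

$$
\zeta=\frac{1+t}{1-t}=\frac2{w^\dagger K_\sigma^{-1}w}.
$$

Adding $\lambda ww^\dagger$ to $H$, with $\lambda$ real, shifts $\zeta$ by $2i\lambda$. Rescaling $w$ multiplies $\zeta$ by a positive constant. Together with the phase $\varphi$, these changes apply any automorphism of the unit disc to $t$.

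Suppose two subtrees have responses $\pm e^{-\ell_1}$ and $\pm e^{-\ell_2}$. Operation (i) gives their XNOR with exponent $\ell_1+\ell_2$.

For NAND or NOR, first apply $t\mapsto(t+e^{-\ell})/(1+e^{-\ell}t)$ to each subtree, with $\ell$ its own exponent. This changes its levels to $0$ and $1/\cosh\ell$. A preceding sign change selects which logical value is dark. The product is then $1/(\cosh\ell_1\cosh\ell_2)$ for one combination of values and zero for the other three. The inverse Möbius map gives two opposite levels obeying Eq. (7). Induction yields a lattice with one site per leaf.

### 6. Proof of Result 4

*Upper bound.* In a test family for $F$, summing the idempotents over the other groups gives a test family for each $g_r$. Hence $\|g_r(T)\|\le e^{\ell_{g_r}}$. Summing the idempotents over each fiber of $g=(g_1,\dots,g_p)$ therefore gives a test family for $f$ with parameters $\ell_{g_r}$. Thus $\ell_F\le\ell_f(\ell_{g_1},\dots,\ell_{g_p})$.

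*Lower bound.* We split extremal vectors by output value, an idea used for the adversary bound in Ref. [24]. Put $\tau_r=e^{-\ell_{g_r}}<1$. Choose a test family and a unit vector $v$ with $\|g_r(T)v\|=1/\tau_r$, and let $k_r$ be their kernel. By Eq. (A5),

$$
M_r=k_r\circ(J-\tau_r^2g_rg_r^T)\succeq0,\qquad\Sigma[M_r]=0 .
$$

So $M_r$ annihilates the all-ones vector. If $\mathbf 1_\pm$ are the indicator vectors of $g_r=\pm1$, it follows that

$$
\mathbf 1_s^TM_r\mathbf 1_{s'}=ss'c_r,\qquad c_r=(1-\tau_r^2)\|v_+\|^2,\qquad s,s'=\pm1 .\tag{A8}
$$

Here $v_+=(1+g_r(T))v/2$. It is nonzero, since otherwise $\|g_r(T)v\|=1$. Thus $c_r>0$.

Let $k$ be an extremal kernel for $f$ with parameters $\ell_{g_r}$, so that $\Sigma[k]=1$ and $\Sigma[k\circ ff^T]=e^{2\ell_f}$. For inputs $u=(u^1,\dots,u^p)$ of $F$, define

$$
\tilde k(u,u')=k\big(g(u),g(u')\big)\prod_rM_r(u^r,u'^r)\,g_r(u^r)\,g_r(u'^r).
$$

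Multiply this by the matrix $L_j$ of a bit in group $r$. Suppressing arguments, the result regroups as

$$
\big[k\,(1-\tau_r^2g_rg_r')\big]\cdot\big[k_rL_j\big]\cdot\prod_{q\ne r}M_q\cdot\prod_qg_qg_q' .
$$

The first factor is positive semidefinite because $k$ is admissible, and the second because $k_r$ is. The remaining factors are positive semidefinite as well. By Schur's theorem, $\tilde k$ is admissible.

By Eq. (A8), the sum of $\tilde k$ over a pair of fibers $g(u)=s$, $g(u')=s'$ is $c\,k(s,s')$, where $c=\prod_rc_r>0$. Hence

$$
\Sigma[\tilde k]=c,\qquad\Sigma[\tilde k\circ FF^T]=c\,e^{2\ell_f}.
$$

Appendix 2 now gives a test family with $\|F(T)\|\ge e^{\ell_f}$, which proves Eq. (8).

### 7. Proof of Result 5

*Upper bound.* Choose an optimal $\Xi$ in Eq. (10) with $\|\Xi\|=1$. Let $Z_j=\operatorname{diag}(\sigma_j)$ and $Z_f=\operatorname{diag}(f_\sigma)$. Then

$$
\|[\Xi,Z_j]\|=2\|\Xi\circ D_j\|\le2/A,\qquad Z_f\Xi=-\Xi Z_f .
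$$

The spectrum of $\Xi$ is therefore symmetric. There is a unit vector $v$ with $\Xi v=v$ and $\Xi Z_fv=-Z_fv$.

Fix $\lambda\in(0,1)$ by $2\lambda/(1-\lambda)=A(e^a-1)$. Put $S=1+\lambda\Xi$ and $E_\sigma=Se_\sigma e_\sigma^TS^{-1}$, where $e_\sigma$ are the coordinate vectors. This has the form of a multiplicative adversary construction [26]. It is a test family, because

$$
T_j=Z_j+\lambda[\Xi,Z_j]S^{-1},\qquad\|T_j\|\le1+\frac{2\lambda}{A(1-\lambda)}=e^a .
$$

For any score with margin $m$, Result 1 gives

$$
1\ge\langle v,y(T)Z_fv\rangle=\frac{1+\lambda}{1-\lambda}\sum_\sigma|v_\sigma|^2f_\sigma y_\sigma\ge\big[1+A(e^a-1)\big]m .
$$

*Lower bound.* We use the dual form of Eq. (10) [25]. It provides real vectors $v_{\sigma j}$ such that

$$
\sum_{j:\sigma_j\ne\sigma'_j}\langle v_{\sigma j},v_{\sigma'j}\rangle=1\ \ \text{if }f_\sigma\ne f_{\sigma'},\qquad\sum_j\|v_{\sigma j}\|^2\le A\ \ \text{for all }\sigma .
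$$

With orthonormal vectors $e_{\pm1}$, put $u_\sigma=\bigoplus_jv_{\sigma j}\otimes e_{\sigma_jf_\sigma}$. Let $O_\sigma$ multiply block $j$ by $\sigma_j$. When $\sigma_j\ne\sigma_j'$, the two labels $\sigma_jf_\sigma$ and $\sigma'_jf_{\sigma'}$ agree exactly if $f_\sigma\ne f_{\sigma'}$. Consequently,

$$
1+\langle O_\sigma u_\sigma,O_{\sigma'}u_{\sigma'}\rangle=f_\sigma f_{\sigma'}+\langle u_\sigma,u_{\sigma'}\rangle .
$$

There is thus an orthogonal matrix $U$ with $U(1,O_\sigma u_\sigma)=(f_\sigma,u_\sigma)$ for all $\sigma$. This is the lossless construction of Ref. [23].

We now introduce loss. With $\rho=e^{-a}$, define $y_\sigma$ and $z_\sigma$ by

$$
U(1,\rho O_\sigma z_\sigma)=(y_\sigma,z_\sigma).
$$

The solution is unique because $\rho<1$. Inner products between these equations give Eq. (5) with equality, where $X_j$ is the Gram matrix of the $j$th blocks of the $z_\sigma$. Hence $\|y\|_*\le1$, and $cy$ is a score for every $c\in(0,1)$.

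Taking the inner product of the lossy equation with itself, and with the lossless one, gives

$$
1-y_\sigma^2=(1-\rho^2)\|z_\sigma\|^2,\qquad1-f_\sigma y_\sigma=(1-\rho)\langle u_\sigma,z_\sigma\rangle .
$$

As in Julia's lemma, the Cauchy–Schwarz inequality and $\|u_\sigma\|^2\le A$ yield

$$
(1-f_\sigma y_\sigma)^2\le A\tanh(a/2)\,(1-f_\sigma y_\sigma)(1+f_\sigma y_\sigma).
$$

Solving for $f_\sigma y_\sigma$ gives the inner lower bound in Eq. (11). The outer bounds and Eq. (12) follow from $2\tanh(a/2)\le\sinh a\le e^a-1$.
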